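# The prediction CLT in functional linear regression holds for all k = o(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardot, Mas and Sarda gave a central limit theorem for the principal component predictor in functional linear regression, with the number k of components somewhat below n^{1/5}. The largest range obtained since is k log k = o(√n). We prove the theorem for all k → ∞ with k = o(n), and show that this range is sharp. We also determine exactly when the original normalisation √(n/k) is correct. For the studentised predictor we need no eigenvalue gaps, no fourth moments and no independence of the principal component scores. The main tool is a distribution-free inequality for out-of-sample leverage.

## 1. Setting and previous results

Let H be a real, separable, infinite-dimensional Hilbert space. Let $(X_i,Y_i)$, $0\le i\le n$, be independent copies of $(X,Y)$, where
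$$Y=\langle\rho,X\rangle+\varepsilon,\qquad \rho\in H,\qquad \mathbb E(\varepsilon\mid X)=0 .$$
Throughout, $\sigma^2(X)=\mathbb E(\varepsilon^2\mid X)$ lies between two positive constants $\underline\sigma^2$ and $\bar\sigma^2$. We assume that $\mathbb EX=0$, that $\mathbb E\|X\|^2<\infty$, and that $\Gamma=\mathbb E\,X\otimes X$ is injective. Its eigenvalues are $\lambda_1\ge\lambda_2\ge\dots>0$, with orthonormal eigenvectors $e_j$. Put
$$\xi_j=\frac{\langle X,e_j\rangle}{\sqrt{\lambda_j}},\qquad \rho_j=\langle\rho,e_j\rangle,\qquad \tau_j=\sum_{l>j}\lambda_l,\qquad t_j(x)=\sum_{l\le j}\frac{\langle x,e_l\rangle^2}{\lambda_l}.$$

Let $(\hat\lambda_j,\hat e_j)$ be the ordered eigenpairs of $\hat\Gamma=n^{-1}\sum_{i=1}^nX_i\otimes X_i$, with ties broken by a fixed measurable rule. For $k=k_n$, define
$$\hat\Gamma^+=\sum_{j\le k,\ \hat\lambda_j>0}\hat\lambda_j^{-1}\hat e_j\otimes\hat e_j,\qquad \hat\rho=\hat\Gamma^+\frac1n\sum_{i=1}^nY_iX_i,\qquad \hat t(x)=\langle x,\hat\Gamma^+x\rangle .$$
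Let $\hat\Pi=\hat\Gamma^+\hat\Gamma$, and let $\Pi$ be the projector onto $\mathrm{span}(e_1,\dots,e_k)$. We predict at the new point $X_0$.

The main theorem of Cardot, Mas and Sarda [1] states that, for constant error variance $\sigma^2$,
$$\sqrt{n/k}\;\langle\hat\rho-\Pi\rho,X_0\rangle\Rightarrow N(0,\sigma^2).\tag{1}$$
It assumes bounded fourth moments of the $\xi_j$, convex eigenvalues, $\sum|\rho_j|<\infty$, and $k^{5/2}\log^2k=o(\sqrt n)$. There have been two principal refinements.

* Crambes and Mas [2] obtain (1), also for functional responses, when $k\log k=o(\sqrt n)$. They drop $\sum|\rho_j|<\infty$, but take the scores to be independent with Bernstein-type moments. To my knowledge this is the largest range in the literature.
* Yeon, Dai and Nordman [3] show that the scaling $\sqrt{n/k}$ can fail for dependent scores. They prove a CLT with $k$ replaced by $t_k(X_0)$, and treat heteroscedastic errors in [4]. These results retain fourth moments, eigenvalue spacing, and growth conditions that force $k=o(\sqrt n)$.

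Results for larger k, such as [5, 6], concern the prediction risk rather than the limit law.

## 2. Results

We use the following conditions.

* **(U)** The family $\{\xi_j^2\}$ is uniformly integrable.
* **(M)** $\sup_j\mathbb E\xi_j^4\le M<\infty$. This implies (U).
* **(D)** $j/t_j(X)=O_P(1)$ as $j\to\infty$.
* **(R)** $\tau_j\le C_0\,j\lambda_j$ for all $j\geq1$.
* **(S)** $\lambda_j-\lambda_{j+1}\ge c_0\lambda_j/j$ for all $j\ge1$, with $c_0>0$.

Condition (D) is the nondegeneracy condition of [3]. For independent scores satisfying (U), the weak law of large numbers gives $t_j(X)/j\to1$, so (D) holds.

Condition (R) allows multiple eigenvalues. It holds if $\lambda_j\asymp j^{-a}$ with $a>1$, or if $\lambda_j\asymp e^{-aj}$ with $a>0$.

The proof in [1] rests on (R) and (S), which are derived there from convexity (Lemma 6.1 of the arXiv version). That derivation is incorrect, and Theorem 3(b) below shows that convexity alone does not give (1). We therefore assume these inequalities directly.

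Write
$$w_i=\frac1n\langle X_i,\hat\Gamma^+X_0\rangle,\qquad Z_n=\langle\hat\rho-\hat\Pi\rho,X_0\rangle=\sum_{i=1}^nw_i\varepsilon_i,$$
$$v_n=\sum_{i=1}^nw_i^2\sigma^2(X_i),\qquad \hat v_n=\sum_{i=1}^nw_i^2\,(Y_i-\langle\hat\rho,X_i\rangle)^2 .$$
Thus $\hat v_n$ is the Eicker–White variance estimator, and $\sum w_i^2=\hat t(X_0)/n$.

**Theorem 1.** *Assume (R), $k\to\infty$ and $k/n\to0$. Let $\rho\in H$ be arbitrary.*

*(a) Assume (M) and (S). If the error variance is constant, then (1) holds if and only if $t_k(X)/k\to1$ in probability. If (D) holds, then, whether or not the variance is constant,*
$$\langle\hat\rho-\Pi\rho,X_0\rangle/\sqrt{v_n}\Rightarrow N(0,1).$$

*(b) Assume (U), (D) and one of the following:*

* *(B1) $n\tau_{\lfloor k/2\rfloor}=O(k^2)$. This is automatic if $k\ge c\sqrt n$.*
* *(B2) (M) holds and, for some $\eta>0$, $\ \sum_{j:\lambda_j\le(1+\eta)\lambda_{k+1}}\lambda_j\rho_j^2=o(k/n)$.*

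*Then*
$$\langle\hat\rho-\rho,X_0\rangle/\sqrt{\hat v_n}\Rightarrow N(0,1).$$

Part (b) gives computable confidence intervals for the true mean response, with no assumption on eigenvalue gaps. For example, suppose $\lambda_j\asymp j^{-a}$ and (D) holds.

* Under (U), the intervals are valid for every $\rho\in H$ when $n^{1/(a+1)}\lesssim k\ll n$.
* Under (M), if $|\rho_j|\le Cj^{-b}$ with $b>1/2$, they are valid when $n^{1/(a+2b)}\ll k\ll n$.

The stochastic term is handled by the next theorem. Let $\mathcal X=\sigma(X_0,\dots,X_n)$, and consider the condition

* **(N)** $\liminf_j\lambda_{\lceil\theta j\rceil}/\lambda_j>1$ for every $\theta\in(0,1)$.

It follows from (S), which gives $\lambda_r-\lambda_j\ge c_0(j-r)\lambda_j/j$ for $r\le j$.

**Theorem 2.** *Assume (U), (R), $k\to\infty$ and $k/n\to0$.*

*(a) Under (D), both $nv_n/k$ and its reciprocal are $O_P(1)$, and*
$$\sup_z\big|\mathbb P(Z_n\le z\sqrt{v_n}\mid\mathcal X)-\Phi(z)\big|\to0\quad\text{in probability}.$$

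*(b) Under (N), $\hat t(X_0)=t_k(X_0)+o_P(k)$. If also $\sigma^2(X)\equiv\sigma^2$, then $\sqrt{n/k}\,Z_n\Rightarrow N(0,\sigma^2)$ if and only if $t_k(X)/k\to1$ in probability.*

**Theorem 3 (sharpness).**

*(a) There is a model with $\lambda_j=j^{-2}$, $|\xi_j|\equiv1$, $\rho=0$ and Laplace errors independent of X with the following property. Whenever $k/n\to\gamma\in(0,1)$, neither $\sqrt{n/k}\,Z_n$ nor $Z_n/\sqrt{v_n}$ has a normal limit.*

*(b) For every sequence $k\to\infty$ with $k\le n$, there is a Gaussian model with $\rho=0$ and convex, strictly decreasing eigenvalues in which (1) fails.*

The model in (a) satisfies (M), (D), (R) and (S). So $k=o(n)$ cannot be relaxed to $k\le\gamma n$ for any $\gamma>0$.

**Method.** Beyond $k\asymp\sqrt n$, individual eigenvectors generally cannot be estimated. Our assumptions do not even provide relative operator-norm concentration of $\hat\Gamma$. We show instead that $\hat\Gamma\approx\Gamma$ on all but $o(k)$ of the retained dimensions. These good dimensions nearly exhaust a universal bound on leverage, so the others must contribute negligibly.

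For the bias we use a dichotomy. Either the discarded eigenvalues are below the noise level $k/n$, or $k^2/n\to0$ automatically.

**Notation.** $\mathbb E_0$ is expectation over $X_0$ alone. We write
$$\Delta=\hat\Gamma-\Gamma,\qquad \Lambda_\nu=\sum_j\max(\lambda_j,\nu)\,e_j\otimes e_j .$$
The hat matrix $P=(n^{-1}\langle X_i,\hat\Gamma^+X_l\rangle)_{1\le i,l\le n}$ is an orthogonal projection. Its diagonal entries are $h_i\in[0,1]$. Constants C do not depend on n, and random subspaces and bases are chosen measurably.

## 3. A distribution-free leverage inequality

For least squares on a fixed subspace, the following lemma is a classical leave-one-out identity; see for example [7]. The point here is that it survives as an inequality when the subspace is chosen by PCA, although that subspace may change abruptly when one observation is removed.

**Lemma 4.** *For every distribution of X and all k, n,*
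$$\mathbb E\,\frac{\hat t(X_0)}{1+\hat t(X_0)/n}\le\frac{nk}{n+1}.$$

*Proof.* Let $B=\sum_{i=0}^nX_i\otimes X_i$, with ordered eigenpairs $(\beta_j,b_j)$, and let $W=\mathrm{span}(b_1,\dots,b_k)$. Let $V_i$ be spanned by k leading eigenvectors of $A_i=B-X_i\otimes X_i$, chosen by our rule.

Write $\det_V$ for the determinant of the compression to V. By interlacing, a leading eigenspace of a positive operator maximises this determinant among k-dimensional subspaces.

Fix $\eta>0$, and let $q_i=\langle x_i,(A_i+\eta)^{-1}x_i\rangle$, where $x_i$ is the projection of $X_i$ onto $V_i$. The rank-one determinant formula gives
$$\frac1{1+q_i}=\frac{\det_{V_i}(A_i+\eta)}{\det_{V_i}(B+\eta)}\ge\frac{\det_W(A_i+\eta)}{\det_W(B+\eta)}=1-\sum_{j\le k}\frac{\langle X_i,b_j\rangle^2}{\beta_j+\eta}.$$
Summing over i yields
$$\sum_{i=0}^n\frac{q_i}{1+q_i}\le\sum_{j\le k}\frac{\beta_j}{\beta_j+\eta}\le k .$$
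The $q_i$ have the same law, so $\mathbb E[q_0/(1+q_0)]\le k/(n+1)$. Since $A_0=n\hat\Gamma$, the variable $q_0$ increases as $\eta\downarrow0$ to a limit that is at least $\hat t(X_0)/n$. ∎

## 4. The prediction weights

Put $\Lambda=\Lambda_{\lambda_k}$ and
$$m(x)=\langle x,\Lambda^{-1}x\rangle,\qquad \kappa_n=\frac1k\,\mathbb E\min\Big\{m(X),\frac{m(X)^2}n\Big\},\qquad a_i=\sqrt{\frac nk}\,w_i .$$

**Proposition 5.** *Suppose $k\to\infty$, $k/n\to0$ and $\kappa_n\to0$.*

1. *$\sum a_i^2=O_P(1)$, $\ \sum a_i^2h_i=o_P(1)$, and $\max_i|a_i|=o_P(1)$.*
2. *For measurable $g:H\to[0,1]$, we have $\sum a_i^2g(X_i)\le o_P(1)+G_n$, where $G_n\ge0$ and $\mathbb EG_n\le12\,\mathbb E[m(X)g(X)]/k$.*
3. *If $r=r_n\le k$ and $\liminf\lambda_r/\lambda_k>1$, then $\hat t(X_0)\ge t_r(X_0)-o_P(k)$.*
4. *Under (N), $\hat t(X_0)=t_k(X_0)+o_P(k)$.*

*Proof.* Set $\delta=\kappa_n^{1/3}$, and take n so large that $\delta\le1/8$.

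**Step 1: concentration outside o(k) dimensions.** Let $z_i=\Lambda^{-1/2}X_i$, so that $\|z_i\|^2=m(X_i)$. Write $\Lambda^{-1/2}\Delta\Lambda^{-1/2}=F_1+F_2$, where $F_1$ and $F_2$ are the centred empirical means of $z_i\otimes z_i\,1\{m(X_i)\le n\}$ and $z_i\otimes z_i\,1\{m(X_i)>n\}$. In Hilbert–Schmidt and trace norm,
$$\mathbb E\|F_1\|_{HS}^2\le k\kappa_n,\qquad \mathbb E\|F_2\|_{\rm tr}\le2k\kappa_n .$$
Let s be the total number of eigenvalues of $F_1$ and $F_2$ with modulus above $\delta/2$. Then
$$\mathbb Es\le4k\kappa_n/\delta^2+4k\kappa_n/\delta\le8k\delta.$$
Let V consist of those u for which $\Lambda^{1/2}u$ is orthogonal to all the corresponding eigenvectors. It has codimension at most s, and
$$|\langle u,\Delta u\rangle|\le\delta\langle u,\Lambda u\rangle\qquad(u\in V).\tag{2}$$
On $\mathrm{span}(e_1,\dots,e_k)$ we have $\Lambda=\Gamma$. Intersecting $\mathrm{span}(e_1,\dots,e_{j+s})$ with V and applying the min–max principle gives
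$$\hat\lambda_j\ge(1-\delta)\lambda_{j+s}\qquad(j+s\le k).\tag{3}$$

Let $\ell=(k-2s)_+$, so that $\mathbb E(k-\ell)\le16k\delta$. If $\ell>0$, choose an $\ell$-dimensional subspace
$$L\subset V\cap\mathrm{span}(\hat e_1,\dots,\hat e_{k-s}).$$
Otherwise put $L=\{0\}$. By (3), L lies in the range of $\hat\Pi$, and $\lambda_kI\le\hat\Gamma/(1-\delta)$ as quadratic forms on L. Hence, on L,
$$\Lambda\le\Gamma+\lambda_kI\le\hat\Gamma+\delta\Lambda+\hat\Gamma/(1-\delta).$$
Together with (2), this gives
$$\Lambda\le3\hat\Gamma,\qquad(1-3\delta)\hat\Gamma\le\Gamma\le(1+3\delta)\hat\Gamma\qquad\text{as forms on }L.\tag{4}$$

Choose a basis $u_1,\dots,u_\ell$ of L that is $\hat\Gamma$-orthonormal and $\Gamma$-orthogonal. The numbers $\theta_p=\langle u_p,\Gamma u_p\rangle$ satisfy $|\theta_p-1|\le3\delta$. Extend this basis to a $\hat\Gamma$-orthonormal basis $(u_p)$ of the range of $\hat\Pi$. Then $\hat\Gamma^+=\sum_pu_p\otimes u_p$. Put
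$$T(x)=\sum_{p\le\ell}\langle u_p,x\rangle^2=\sup\{\langle u,x\rangle^2:\ u\in L,\ \langle u,\hat\Gamma u\rangle\le1\}.$$
All these objects are independent of $X_0$. By (4),
$$T\le\hat t,\qquad T\le3m,\qquad \mathbb E\,T(X_0)\ge(1-3\delta)\,\mathbb E\ell\ge(1-19\delta)k.\tag{5}$$

**Step 2: the remaining dimensions are negligible.** In this step $\hat t$ and T are evaluated at $X_0$. The function $\phi(t)=t/(1+t/n)$ is increasing and satisfies $t-\phi(t)\le\min(t,t^2/n)$. So (5) gives $\mathbb E\phi(T)\ge(1-19\delta-9\kappa_n)k$.

Lemma 4 gives $\mathbb E\phi(\hat t)\le k$. The nonnegative variable $\phi(\hat t)-\phi(T)$ therefore has mean $o(k)$. Also $\phi(\hat t)=O_P(k)=o_P(n)$, which implies $\hat t=O_P(k)$. Consequently
$$\hat t-T=\big(\phi(\hat t)-\phi(T)\big)(1+\hat t/n)(1+T/n)=o_P(k).\tag{6}$$

**Step 3: proof of 1 and 2.** We have just shown that $\sum a_i^2=\hat t(X_0)/k=O_P(1)$. The vectors $y_p=n^{-1/2}(\langle u_p,X_i\rangle)_{1\le i\le n}$ are orthonormal in $\mathbb R^n$, and
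$$w=n^{-1/2}\sum_p\langle u_p,X_0\rangle y_p,\qquad h_i=\sum_py_{p,i}^2 .$$
Split $w=w'+w''$ and $h_i=h_i'+h_i''$ according to $p\le\ell$ or $p>\ell$. By (6), $\|w''\|^2=o_P(k/n)$. Moreover,
$$\mathbb E_0(w_i')^2=\frac1n\sum_{p\le\ell}\theta_py_{p,i}^2\le\frac{2h_i'}n,\qquad h_i'=\frac{T(X_i)}n\le\min\Big\{1,\frac{3m(X_i)}n\Big\}.$$
So for any $c_i\in[0,1]$ depending only on $X_1,\dots,X_n$,
$$\sum a_i^2c_i\le o_P(1)+G_n,\qquad G_n=\frac{2n}k\sum(w_i')^2c_i,\qquad \mathbb EG_n\le\frac4k\,\mathbb E\sum h_i'c_i .$$
Taking $c_i=g(X_i)$ proves 2. For $c_i=h_i$, use
$$\mathbb E\sum h_i'h_i\le\mathbb E\sum(h_i')^2+\mathbb E\sum h_i''\le9k\kappa_n+\mathbb E(k-\ell)=o(k).$$
Thus $\sum a_i^2h_i=o_P(1)$. Finally $w=Pw$, so $a_i^2\le h_i\sum_la_l^2$ by Cauchy–Schwarz. Hence
$$\max_i a_i^4\le\Big(\sum a_l^2\Big)\sum a_i^2h_i=o_P(1).$$

**Step 4: proof of 3 and 4.** The vectors $f_p=\theta_p^{-1/2}\Gamma^{1/2}u_p$, $p\le\ell$, are orthonormal in H. Let $\pi_j=\sum_{p\le\ell}\langle f_p,e_j\rangle^2$. Then $0\le\pi_j\le1$ and $\sum_j\pi_j=\ell$.

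If $\ell>0$, then L has codimension s in $\mathrm{span}(\hat e_1,\dots,\hat e_{k-s})$. By interlacing and (3), the p-th eigenvalue of the compression $\hat\Gamma_L$ is at least $\hat\lambda_{p+s}\ge(1-\delta)\lambda_{p+2s}$. Therefore
$$\sum_j\frac{\pi_j}{\lambda_j}=\sum_{p\le\ell}\frac{\|u_p\|^2}{\theta_p}\le\frac{\operatorname{tr}\hat\Gamma_L^{-1}}{1-3\delta}\le(1+8\delta)\sum_{j\le k}\frac1{\lambda_j}.$$
This bound is trivial if $\ell=0$. Multiply it by $\lambda_k$. Use $\lambda_k/\lambda_j\ge1$ for $j>k$, and $\sum_{j>k}\pi_j=\ell-\sum_{j\le k}\pi_j$. After rearranging,
$$\sum_{j\le k}(1-\pi_j)\Big(1-\frac{\lambda_k}{\lambda_j}\Big)\le k-\ell+8\delta k .$$
All terms on the left are nonnegative. So, for r as in 3, $\mathbb E\sum_{j\le r}(1-\pi_j)=o(k)$.

For $p\le\ell$, let $\zeta_p=\theta_p^{-1/2}\langle u_p,X_0\rangle$. These variables are orthonormal under $\mathbb E_0$. Put $\tilde T=\sum_{p\le\ell}\zeta_p^2$. Then $\mathbb E\tilde T\le k$ and $\mathbb E|T(X_0)-\tilde T|\le3\delta k$. By (6),
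$$\hat t(X_0)=\tilde T+o_P(k).\tag{7}$$

Let $\xi_{0j}$ be the scores of $X_0$. Since $\mathbb E_0\zeta_p\xi_{0j}=\langle f_p,e_j\rangle$, the variables $\xi_j'=\sum_p\langle f_p,e_j\rangle\zeta_p$ satisfy
$$\mathbb E_0(\xi_{0j}-\xi_j')^2=1-\pi_j,\qquad\sum_j(\xi_j')^2=\tilde T .$$
The triangle inequality in $\mathbb R^r$ gives $\sqrt{t_r(X_0)}\le\sqrt{\tilde T}+\chi_n$, where $\chi_n\ge0$ and $\mathbb E\chi_n^2=o(k)$. Hence
$$\mathbb E\big(t_r(X_0)-\tilde T\big)_+\le2\,\mathbb E\big[\chi_n\sqrt{t_r(X_0)}\big]=o(k).$$
With (7), this proves 3.

Under (N), take $r=\lceil\theta k\rceil$. Then $\mathbb E(t_k(X_0)-\tilde T)_+\le(1-\theta)k+o(k)$ for every $\theta<1$, so this expectation is $o(k)$. Since $\mathbb E\tilde T\le k=\mathbb Et_k(X_0)$, it follows that $\mathbb E|t_k(X_0)-\tilde T|=o(k)$. With (7), this proves 4. ∎

## 5. Proof of Theorem 2

We have $m(X)=\sum_j\min(1,\lambda_j/\lambda_k)\,\xi_j^2$. By (R), the coefficients sum to at most $(1+C_0)k$. Convex combinations of a uniformly integrable family are uniformly integrable, so the variables $m(X)/k$ are uniformly integrable. Since $k/n\to0$,
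$$\kappa_n=\mathbb E\Big[\frac{m(X)}k\min\Big\{1,\frac kn\cdot\frac{m(X)}k\Big\}\Big]\to0,$$
and Proposition 5 applies.

Let $\omega_u(X)=\mathbb E[\varepsilon^21\{|\varepsilon|>u\}\mid X]$. It is bounded by $\bar\sigma^2$ and tends to zero almost surely as $u\to\infty$. By uniform integrability, $\sup_n\mathbb E[m(X)\omega_u(X)]/k\to0$ as $u\to\infty$. Proposition 5(2) therefore gives, for every $\eta>0$,
$$\lim_{u\to\infty}\limsup_n\mathbb P\Big(\sum a_i^2\omega_u(X_i)>\eta\Big)=0.\tag{8}$$

Given $\mathcal X$, the errors are independent and centred. Put $V_n=nv_n/k$, which is $O_P(1)$. The standard estimate in the proof of Lindeberg's theorem gives
$$\Big|\mathbb E\big[e^{\mathrm it\sum a_i\varepsilon_i}\mid\mathcal X\big]-e^{-t^2V_n/2}\Big|\le|t|^3u\bar\sigma^2\sum|a_i|^3+t^2\sum a_i^2\omega_u(X_i)+t^4\bar\sigma^4\sum a_i^4 .\tag{9}$$
By Proposition 5(1) and (8), the left side tends to zero in probability, uniformly for bounded t.

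(a) Let $r=\lfloor k/(2C_0+1)\rfloor$. By (R), $(k-r)\lambda_k\le\tau_r\le C_0r\lambda_r$, so $\lambda_r\ge2\lambda_k$. Proposition 5(3) and (D) give $k/\hat t(X_0)=O_P(1)$, and hence $1/V_n=O_P(1)$.

We may thus replace t by $t/\sqrt{V_n}$ in (9). The conditional characteristic function of $Z_n/\sqrt{v_n}$ converges to $e^{-t^2/2}$, locally uniformly in probability. Lévy's continuity theorem, applied along almost surely convergent subsequences, proves the claim.

(b) The first assertion is Proposition 5(4). For constant variance, (9) then gives
$$\mathbb E\,e^{\mathrm it\sqrt{n/k}\,Z_n}-\mathbb E\exp\Big(-\frac{t^2\sigma^2}2\cdot\frac{t_k(X)}k\Big)\to0 .$$
The second assertion follows from the continuity theorem for Laplace transforms. ∎

## 6. The bias

Write $\hat Q=I-\hat\Pi$ and $b=\hat Q\rho$. Define
$$B_n=\langle b,X_0\rangle^2+\sum_{i=1}^nw_i^2\langle b,X_i\rangle^2 .$$
The second term is needed to control $\hat v_n$.

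**Proposition 6.** *Assume (R), $k\to\infty$ and $k/n\to0$.*

*(a) Under (B1) or (B2), $B_n=o_P(k/n)$.*

*(b) Under (M) and (S), $\langle(\hat\Pi-\Pi)\rho,X_0\rangle^2=o_P(k/n)$.*

We use two elementary facts. First, (R) gives $\tau_{j-1}\ge(1+1/(C_0j))\tau_j$. So, with $\alpha=1/C_0$,
$$k\lambda_k\le2\tau_{\lfloor k/2\rfloor}=O(k^{-\alpha}).\tag{10}$$
Second, (M) gives
$$\mathbb E\langle e_j,\Delta e_l\rangle^2\le M\lambda_j\lambda_l/n.\tag{11}$$

The next lemma is a truncated form of the change-of-norm argument used, for example, in [5].

**Lemma 7.** *If $k/n\to0$, $n\tau_k=O(k^2)$ and $\hat\lambda_{k+1}=O_P(k/n)$, then $B_n=o_P(k/n)$.*

*Proof.* For fixed j,
$$\lambda_j\|\hat Qe_j\|=\|\hat Q(\hat\Gamma-\Delta)e_j\|\le\hat\lambda_{k+1}+\|\Delta\|=o_P(1),$$
by the law of large numbers. Since $\|\hat Q\|\le1$, it follows that $\|b\|=o_P(1)$.

Fix $K,A\ge1$. Put $\mu=Ak/n$ and $\Gamma_K=\mathbb E[X\otimes X\,1\{\|X\|\le K\}]$, so that $\Gamma_K\le\Gamma$. The vector $z=(\Gamma_K+\mu)^{-1/2}X\,1\{\|X\|\le K\}$ satisfies
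$$\|z\|^2\le K^2/\mu,\qquad\mathbb E\|z\|^2\le\sum_j\frac{\lambda_j}{\lambda_j+\mu}\le k+\frac{\tau_k}\mu\le Ck .$$
The centred empirical mean of $z\otimes z$ therefore has expected squared Hilbert–Schmidt norm at most $CK^2/A$. With probability at least $1-4CK^2/A$ its norm is at most 1/2, and then
$$\Gamma_K\le2\hat\Gamma+\mu I.$$

On this event, $\mathbb E_0[w_i^2\,1\{\|X_0\|\le K\}]\le(2+\mu\|\hat\Gamma^+\|)h_i/n$. We also have $h_i\le1$, $\langle b,\hat\Gamma b\rangle\le\hat\lambda_{k+1}\|b\|^2$ and $\hat\lambda_{k+1}\|\hat\Gamma^+\|\le1$. Hence
$$\mathbb E_0\big[B_n1\{\|X_0\|\le K\}\big]\le2(2\hat\lambda_{k+1}+\mu)\|b\|^2=o_P(k/n).$$
Let $A\to\infty$, and then $K\to\infty$. ∎

The next lemma uses weighted resolvents, as in [1], but with a single separating line. The quantity $\mathcal R$ is a version of the relative rank of [8].

**Lemma 8.** *Assume (M) and $\lambda_k>\lambda_{k+1}$. Put $\mu=(\lambda_k+\lambda_{k+1})/2$, $g_j=|\lambda_j-\mu|$ and $\mathcal R=\sum_j\lambda_j/g_j$. If $\mathcal R^2=o(n)$, then*
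$$\sqrt n\,\|\Gamma^{1/2}(\hat\Pi-\Pi)\rho\|=O_P\Big(\sum_l|\rho_l|\sqrt{\mu\mathcal R\lambda_l/g_l}+\sum_l|\rho_l|\sqrt{\min(1,\lambda_l/\mu)}\Big).\tag{12}$$

*Proof.* Let $g=|\Gamma-\mu|$. By (11), the event $\Omega=\{\|g^{-1/2}\Delta g^{-1/2}\|\le1/2\}$ has probability at least $1-4M\mathcal R^2/n$. On $\Omega$ we have $-g/2\le\Delta\le g/2$, so min–max gives $\hat\lambda_k>\mu>\hat\lambda_{k+1}$.

Complexify H and write $z=\mu+\mathrm iy$. The formula $\operatorname{sign}x=\pi^{-1}\,\mathrm{p.v.}\!\int(x-\mathrm iy)^{-1}dy$ and the resolvent identity give, on $\Omega$,
$$(\hat\Pi-\Pi)e_l=-\frac1{2\pi}\int_{\mathbb R}(\hat\Gamma-z)^{-1}\Delta e_l\,\frac{dy}{\lambda_l-z}.$$

Let $g_z=|\Gamma-z|\ge g$. On $\Omega$, the operator $g_z^{-1/2}(\hat\Gamma-z)g_z^{-1/2}$ is a unitary operator plus one of norm at most 1/2. Its inverse therefore has norm at most 2. In addition,
$$\|\Gamma^{1/2}g_z^{-1/2}\|^2\le1+\frac\mu{|y|},\qquad\mathbb E\|g_z^{-1/2}\Delta e_l\|^2\le\frac{M\lambda_l}n\min\Big\{\mathcal R,\frac{\tau_0}{|y|}\Big\}.$$
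We always have $|\lambda_l-z|\ge(g_l+|y|)/2$. For $|y|\ge\mu$ we also have $|\lambda_l-z|\ge(\lambda_l+|y|)/3$. Thus
$$\mathbb E\big[1_\Omega\|\Gamma^{1/2}(\hat\Pi-\Pi)e_l\|\big]\le C\sqrt{\frac{\lambda_l}n}\Big(\int_0^\mu\frac{\sqrt{\mu\mathcal R}\,dy}{\sqrt y\,(g_l+y)}+\int_\mu^\infty\frac{dy}{\sqrt y\,(\lambda_l+y)}\Big).$$
The two integrals are at most $\pi\sqrt{\mu\mathcal R/g_l}$ and $\pi/\sqrt{\max(\lambda_l,\mu)}$. Multiply by $|\rho_l|$ and sum over l. ∎

*Proof of Proposition 6.* Suppose first that (B1) holds, and let $r=\lfloor k/2\rfloor$. By Ky Fan's principle,
$$(k+1-r)\hat\lambda_{k+1}\le\sum_{j>r}\hat\lambda_j\le\sum_{j>r}\langle e_j,\hat\Gamma e_j\rangle .$$
The right side has mean $\tau_r=O(k^2/n)$, so Lemma 7 applies.

In the remaining assertions (M) holds. Put $\nu=\lambda_{k+1}$. By passing to subsequences, it suffices to treat two cases.

**Case I: $n\nu/k$ is bounded.** By (R), $\tau_k=\nu+\tau_{k+1}\le Ck\nu=O(k^2/n)$. By min–max and (11),
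$$\hat\lambda_{k+1}\le\nu+\|(I-\Pi)\Delta(I-\Pi)\|_{HS}=\nu+O_P(\tau_k/\sqrt n)=O_P(k/n),$$
where we used $\tau_k^2\le\tau_0\tau_k=O(k^2/n)$. Lemma 7 gives (a). It also gives (b), because
$$\mathbb E\langle(I-\Pi)\rho,X_0\rangle^2\le\nu\sum_{j>k}\rho_j^2=o(k/n).$$

**Case II: $n\nu/k\to\infty$.** By (10),
$$\frac{k^2}n=\frac k{n\nu}\cdot k\nu=o(k^{-\alpha}).\tag{13}$$

*Proof of (a) under (B2).* By (R), $\sum_j\min(1,\lambda_j/\nu)=O(k)$. So (11) and (13) show that
$$\|\Lambda_\nu^{-1/2}\Delta\Lambda_\nu^{-1/2}\|\le\min(\eta,1)/2$$
with probability tending to one. On this event,
$$\hat\lambda_{k+1}\le(1+\eta/2)\nu,\qquad\hat\lambda_k\ge\nu/2,\qquad\Gamma\le\Lambda_\nu\le2(\hat\Gamma+\nu I).$$
Write $\|u\|_*^2=\langle u,(\Gamma+\hat\Gamma)u\rangle$. These bounds have two consequences:

* $\|\hat Q\Lambda_\nu^{1/2}\|^2\le C\nu$, and $\|u\|_*^2\le C\nu\|u\|^2$ on the range of $\hat Q$;
* $\Gamma\le6\hat\Gamma$ as forms on the range of $\hat\Pi$.

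Let $J=\{j:\lambda_j>(1+\eta)\nu\}$, a subset of $\{1,\dots,k\}$. Split $\rho=\rho'+\rho''$ with $\rho'=\sum_{j\in J}\rho_je_j$. For $j\in J$, the identity $(\hat\Gamma-\lambda_j)\hat Qe_j=\hat Q\Delta e_j$ gives
$$\|\hat Qe_j\|^2\le C\nu\lambda_j^{-2}\|\Lambda_\nu^{-1/2}\Delta e_j\|^2 .$$
By (11), the right side has mean at most $Ck/n$. Therefore, using (10),
$$\|\hat Q\rho'\|_*^2\le C\nu\|\rho\|^2\sum_{j\in J}\|\hat Qe_j\|^2=O_P(\nu k^2/n)=o_P(k/n).$$

Next, $\|\hat\Pi\rho''\|_*^2\le7\langle\rho'',\hat\Gamma\rho''\rangle$, so $\|\hat Q\rho''\|_*\le(1+\sqrt7)\|\rho''\|_*$. By (B2), $\mathbb E\|\rho''\|_*^2=o(k/n)$. Hence $\|b\|_*^2=o_P(k/n)$.

Finally $\mathbb E_0w_i^2\le6h_i/n$, so $\mathbb E_0B_n\le6\|b\|_*^2$. This proves (a).

*Proof of (b).* Summing the gaps in (S) gives
$$g_j\ge\frac{c_0(k+1-j)\lambda_k}{2k}\quad(j\le k),\qquad g_j\ge\frac{c_0(j-k)\lambda_j}{2j}\quad(j>k).$$
For $j\le k$ we have $\lambda_j/g_j=1+\mu/g_j$. It follows that $\lambda_j/g_j\le Ck/|j-k-\tfrac12|$ for all $j\le2k$. For $j>2k$ we have $g_j\ge g_{2k}\ge\mu/C$, because $\mu/g_{2k}=1+\lambda_{2k}/g_{2k}$. Since $\lambda_k/2\le\mu\le\lambda_k$,
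$$\sup_j\lambda_j/g_j\le Ck,\qquad\mathcal R\le C(k\log k+\tau_k/\lambda_k).\tag{14}$$

By (R), $\mathcal R=O(k\log k)$. By (13), $\mathcal R^2=o(n)$, so Lemma 8 applies. By Cauchy–Schwarz and (10), the first sum in (12) is at most $\|\rho\|\sqrt\mu\,\mathcal R=o(\sqrt k)$. For any fixed N, the second is at most
$$\sum_{l\le N}|\rho_l|+C\sqrt k\,\Big(\sum_{l>N}\rho_l^2\Big)^{1/2},$$
so it too is $o(\sqrt k)$. Since $\mathbb E_0\langle u,X_0\rangle^2=\|\Gamma^{1/2}u\|^2$, this proves (b). ∎

## 7. Proof of Theorem 1

Part (a) follows from Theorem 2 and Proposition 6(b), since (M) implies (U) and (S) implies (N).

For (b), Theorem 2(a) and Proposition 6(a) give $\langle\hat\rho-\rho,X_0\rangle/\sqrt{v_n}\Rightarrow N(0,1)$. It remains to show that $\hat v_n-v_n=o_P(k/n)$. The residuals are
$$Y_i-\langle\hat\rho,X_i\rangle=\varepsilon_i-(P\varepsilon)_i+\langle b,X_i\rangle .$$
We treat the three terms in turn.

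* Split $\sum a_i^2(\varepsilon_i^2-\sigma^2(X_i))$ into conditionally centred parts according to $|\varepsilon_i|\le u$ or $|\varepsilon_i|>u$. The first part has conditional variance at most $u^4\sum a_i^4=o_P(1)$. The second has conditional mean absolute value at most $2\sum a_i^2\omega_u(X_i)$. By (8), $\sum a_i^2\varepsilon_i^2=V_n+o_P(1)$.
* The conditional mean of $\sum a_i^2(P\varepsilon)_i^2$ is at most $\bar\sigma^2\sum a_i^2h_i=o_P(1)$.
* We have $\sum a_i^2\langle b,X_i\rangle^2\le nB_n/k=o_P(1)$.

By Cauchy–Schwarz, $n\hat v_n/k=V_n+o_P(1)$. ∎

**Remark (spectral filters).** In [1], the factor $1/\hat\lambda_j$ on the k retained components may be replaced by $f_n(\hat\lambda_j)$. Let $\eta_n$ be the largest value of $|\hat\lambda_jf_n(\hat\lambda_j)-1|$ on these components. The prediction changes by a term bounded by $\eta_n\|\rho\|\|X_0\|$, plus a conditionally centred term of variance at most $\bar\sigma^2\eta_n^2\hat t(X_0)/n$. So Theorem 1(a) extends to these filters when $\eta_n=o_P(\sqrt{k/n})$. The corresponding requirement in [1] is $o(n^{-1/2})$.

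**Remark (very slow decay).** The spectra $\lambda_j=1/(j\log^\beta(j+1))$, $\beta>1$, satisfy (S) but not (R). Suppose (M) holds and the errors are independent of X.

* We have $\kappa_n\le M(k+\tau_k/\lambda_k)^2/(nk)=O(k\log^2k/n)$, and (8) follows from $\sum a_i^2=O_P(1)$. So Theorem 2 holds for $k\log^2k=o(n)$, with Proposition 5(4) used in part (a).
* If also $k\log k=o(\sqrt n)$ and $\sum|\rho_j|<\infty$, then (14) gives $\mathcal R^2=o(n)$ and $\mu\mathcal R\to0$, and both sums in (12) are $o(\sqrt k)$. So Theorem 1(a) holds for these spectra too, in a range larger than that of [1].

## 8. Proof of Theorem 3

**(a)** Let $W_1\equiv1,W_2,\dots$ be the Walsh–Paley functions. Let U be uniform on $[0,1]$ and S an independent random sign. Put $X=S\sum_jj^{-1}W_j(U)e_j$.

If K is a power of two, then $W_1,\dots,W_K$ are constant on the dyadic cells of length $1/K$, and
$$\sum_{j\le K}W_j(u)W_j(u')=K\,1\{u,u'\text{ lie in the same cell}\}.\tag{15}$$

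Fix A so large that $n/A\le\min(n-k,k/4)$ for large n. Take a power of two $K\in[An,2An)$. The expected number of pairs among $U_1,\dots,U_n$ that share a cell is at most $n/(2A)$. So with probability at least 1/2 there are at most $n/A$ such pairs. We work on this event.

At least k cells are occupied. By (15), the Gram matrix of $X_1,\dots,X_n$ dominates $K\lambda_K$ times a matrix whose nonzero eigenvalues are the cell occupancy numbers. Hence $n\hat\lambda_k\ge1/K$, and $\sum h_i=k$.

Since $h_i\le1$, at least $k/2$ indices satisfy $h_i\ge k/(2n)\ge\gamma/3$, for large n. Call these indices heavy. They occupy at least $k/4$ distinct cells.

Let $K'=2^qK$, with q fixed so that $4\cdot2^{-q}\le(\gamma/12)^2$. With conditional probability at least $k/(4K')$, the point $U_0$ shares a cell of length $1/K'$ with some heavy $U_i$. This probability is bounded away from zero. In that case
$$X_0=\pm X_i+x,\qquad\|x\|^2\le4\tau_{K'}\le4/K'.$$

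The weight vector is linear in $X_0$. The term $X_i$ contributes the i-th column of P, which has i-th entry $h_i$ and norm at most 1. The term x contributes a vector of squared norm at most $\|x\|^2/(n\hat\lambda_k)\le(\gamma/12)^2$. So with probability bounded away from zero,
$$\max_i|w_i|\ge\gamma/4\qquad\text{and}\qquad\|w\|\le2 .$$

By symmetry of the errors, $\mathbb P(|Z_n|\ge y\mid\mathcal X)\ge\frac12\mathbb P(|w_i\varepsilon_i|\ge y\mid\mathcal X)$ for every i. For Laplace errors, each of the two statistics in the theorem therefore satisfies
$$\liminf_n\mathbb P(|\cdot|\ge y)\ge ce^{-Cy}\qquad\text{for all }y>0,$$
with $c>0$. This excludes a normal limit.

**(b)** Take independent $N(0,1)$ errors, $\rho=0$, and Gaussian X with
$$\lambda_j=\sum_{p\ge1}2^{-p}N_p^{-1}(1-j/N_p)_+,\qquad 2=N_1<N_2<\cdots .$$
This sequence is positive, summable, convex and strictly decreasing.

We choose the integers $N_p$ recursively. Given $N_1,\dots,N_p$, put $N=N_p$, and choose $n=n_p>n_{p-1}$ with $n\ge2N$ and $k_n\ge p^2N$.

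In law, $X=X'+X''$, where $X'$ and $X''$ are independent Gaussian vectors whose covariances come from the first p summands and from the rest. The covariance of $X'$ has rank $N-1$. As $N_{p+1}\to\infty$, the covariance of $X''$ has operator norm tending to 0 and trace tending to $\tau=2^{-p-1}$, uniformly in the later choices. So, for this fixed n, the Gram matrix of $X_0,\dots,X_n$ converges in law to the Gram matrix of $X_0',\dots,X_n'$ plus $\tau I$.

Retaining all n components can only increase $\hat t$. Hence $\hat t(X_0)\le n\|G^{-1}c\|^2$, where $G=(\langle X_i,X_l\rangle)_{1\le i,l\le n}$ and $c=(\langle X_i,X_0\rangle)_{1\le i\le n}$. Let A be the $n\times(N-1)$ matrix with rows $X_1',\dots,X_n'$. This upper bound converges in law to
$$n\|(AA^\top+\tau I)^{-1}AX_0'\|^2\le n\langle X_0',(A^\top A)^{-1}X_0'\rangle .$$
By the inverse Wishart formula, the right side has mean $n(N-1)/(n-N)\le2N$.

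We can therefore choose $N_{p+1}$ so large that $\mathbb P(\hat t(X_0)\ge pN)\le3/p$, whatever the later choices. Along the sequence $n_p$, we then have $\hat t(X_0)/k\to0$ in probability. The left side of (1) is conditionally $N(0,\hat t(X_0)/k)$, so it tends to zero along this sequence, and (1) fails. ∎
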